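\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\onenorm[1]{\|#1\|_1}
\newcommand\twonorm[1]{\|#1\|_2}
\newcommand\eps{\varepsilon}
\newcommand\REALS{\mathbb{R}}
\newcommand\wcal{\mathcal{W}}
\newcommand\nnz{\operatorname{\mathtt{nnz}}}
\newcommand\poly{\operatorname{poly}}

\title{On Coresets for Logistic Regression: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coresets let us fit a model on a small weighted sample instead of the full data. Munteanu, Schwiegelshohn, Sohler and Woodruff proved that $\mu$-complex data has $(1\pm\eps)$-coresets for logistic regression of size $\tilde O(\mu^3d^3/\eps^4)$, computable in input sparsity time and few passes. We give a short, self-contained proof of their theorem, including its guarantees on time, passes, memory and success probability. One extra variable makes the logistic loss homogeneous, after which a Chernoff bound on a single net suffices. The sampling probabilities are analyzed by two applications of the Cauchy--Schwarz inequality. The proof uses no VC theory, Rademacher averages, chaining or theorems about Lewis weights, and it yields the smaller size $\tilde O(\mu d^2/\eps^2)$.
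\end{abstract}

\section{Introduction}

When a data set has far more points than dimensions, most of the cost of fitting a model is spent on reading the points again and again. Importance sampling avoids this. It replaces the data by a small weighted subset, a \emph{coreset}, on which every candidate solution has nearly its original loss.

For logistic regression, \citet{MSSW18} showed that small coresets need not exist, and identified a parameter $\mu$ of the data that governs when they do. Their main result (Theorem 19 of their paper) says that every $\mu$-complex $X\in\REALS^{n\times d}$ has a $(1\pm\eps)$-coreset of size
\begin{align}
\label{eqn:old}
O\!\left(\frac{\mu^3d^3}{\eps^4}\log^2(\mu nd)\log^2 n\,(\log\log n)^4\right).
\end{align}
They find it with probability $1-1/n^c$ in time $O((\nnz(X)+\poly(d))\log n\log\log n)$, where $\nnz(X)$ counts the non-zero entries. For small $\eta>0$, their algorithm makes $2\log(1/\eta)$ passes and stores $\tilde O(n^\eta)$ points. Their proof combines a general sampling theorem for range spaces of bounded VC dimension with eight lemmas and $\log\log n$ levels of recursive subsampling.

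\textbf{Our Contribution}
We prove this theorem in full, with \eqref{eqn:old} improved to $O(\mu d^2\eps^{-2}\log(\mu nd))$. The only concentration result we use is the Chernoff bound. There are three simplifications.

$\bullet$ First, we make the loss homogeneous. The logistic loss $g(z)=\ln(1+e^z)$ is not invariant under scaling, so a net of a sphere of parameters says nothing about other spheres. We therefore approximate $t\,g(z/t)$ for all $t\geq 0$ at once. This function of $(z,t)$ is homogeneous and Lipschitz, so one net in dimension $d+1$ is enough.

$\bullet$ Second, we iterate on the sampling scores and leave the data alone. A two-line argument turns any upper bounds on the $\ell_1$-sensitivities with sum $S$ into upper bounds with sum at most $\sqrt{dS}$. Every iterate is valid, so we need no fixed point and no convergence analysis, and no approximation error accumulates.

$\bullet$ Third, the control of $\mu$ comes for free. The case $t=1$ of our guarantee is the coreset property, and the case $t=0$ says that the sample is $3\mu$-complex. We can thus save passes by stopping early and running the same algorithm once more in memory.

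\textbf{Related Work}
The closest work, and the simplest earlier proof that we know, is that of \citet{MMR21}. They obtain size $\tilde O(\mu^2d/\eps^2)$ by sampling with $\ell_1$ Lewis weights. From \citet{CP15} they import an algorithm for these weights and a moment bound for the associated Rademacher process. They transfer this bound to the ReLU by symmetrization and the Ledoux--Talagrand contraction theorem. For the logistic loss they then treat small, large and logarithmically many intermediate values of $\onenorm{X\beta}$ separately. None of these steps is needed below. \citet{MOP22} and \citet{WY23} pursue the VC approach for the related $p$-probit losses, with scores from well-conditioned bases and Lewis weights, respectively. \citet{MO24} reach size $\tilde O(\mu d/\eps^2)$ by Gaussian chaining. Our size is larger than theirs by about a factor of $d$ and incomparable with that of \citet{MMR21}; what we offer is the proof.

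Several of our ingredients are known. Mixing $\ell_1$-type scores with uniform sampling is due to \citet{MSSW18}. Up to constants, Lemma \ref{lem:lower} is implicit in their work and explicit in \citep{MMR21}, where it is proved by case distinctions. Concentration on a net is the classical approach to $\ell_p$ subspace embeddings \citep{Schechtman87,DDHKM09}, and $t\,g(z/t)$ is the perspective function of convex analysis \citep{Rockafellar70}. Our update of the scores is the Lewis weight iteration of \citet{CP15}, and \citet{WY22} showed that one-sided approximations of Lewis weights already bound the sensitivities. Lemma \ref{lem:sketch} is the usual fast estimation of leverage scores \citep{DMMW12,CW13}. For completeness we prove it, following the second moment analysis of \citet{MM13} and \citet{NN13}. We are not aware of an earlier use of homogenization for this problem.

Section \ref{sec:sensitivity} states all steps, and Appendix \ref{app:proofs} proves them.

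\section{Preliminaries and Problem Setting}
\label{sec:prelim}
Given points $Z_i\in\REALS^d$ with labels $Y_i\in\{-1,1\}$, let $X\in\REALS^{n\times d}$ have rows $x_i=-Y_iZ_i$. For weights $w\in\REALS^n_{>0}$ we write $D_w=\operatorname{diag}(w)$ and $\wcal=\sum_i w_i$. The loss of $\beta\in\REALS^d$ is
\[
f_w(X\beta)=\sum\nolimits_{i=1}^n w_i\,g(x_i\beta),\qquad g(z)=\ln(1+e^z).
\]
\begin{definition}
A matrix $C\in\REALS^{k\times d}$ with weights $u\in\REALS^k_{>0}$ is a $(1\pm\eps)$-coreset of size $k$ for $X,w$ if $|f_u(C\beta)-f_w(X\beta)|\leq\eps f_w(X\beta)$ for every $\beta\in\REALS^d$.
\end{definition}

\textbf{$\mu$-Complex Data Sets}
Let $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$, applied entrywise to vectors.
\begin{definition}[\citealp{MSSW18}]
For $\mu\geq1$, we call $X$ weighted by $w$ $\mu$-complex if $\onenorm{(D_wX\beta)^+}\leq\mu\onenorm{(D_wX\beta)^-}$ for every $\beta\in\REALS^d$.
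\end{definition}
Replacing $\beta$ by $-\beta$ gives the same inequality with the two signs exchanged.

Our algorithms are given $n$ and $\mu$, read the data row by row, and use unit-cost real arithmetic. Zero rows do not affect $\mu$ and can be merged into one extra coreset point without error, so we assume there are none. In particular $n\leq\nnz(X)$. We write $\log$ for the binary logarithm.

We use the Chernoff bound in the following form. If $T$ is a sum of independent random variables with values in $[0,b]$, and $\mathbb{E}\,T\leq\nu$, then
\begin{align}
\label{eqn:chernoff}
\mathbb{P}\big[\,|T-\mathbb{E}\,T|\geq\gamma\nu\,\big]\leq2\exp\big(-\gamma^2\nu/(3b)\big)\qquad\text{for }0<\gamma\leq1.
\end{align}

\section{Sampling via Sensitivity Scores}
\label{sec:sensitivity}
We begin by making the loss homogeneous. Let $H(q)=-q\ln q-(1-q)\ln(1-q)\in[0,\ln2]$ be the binary entropy, and put
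\[
G(z,t)=\max_{0\leq q\leq1}\big(qz+H(q)\,t\big).
\]
Then $G(z,0)=z^+$. Also $G(z,1)=g(z)$, as the concave function $qz+H(q)$ is stationary at $q=e^z/(1+e^z)$ and takes the value $g(z)$ there. Since $G$ is a maximum of linear forms with coefficients in $[0,1]$, it is positively homogeneous and satisfies
\begin{align}
\label{eqn:lip}
|G(z,t)-G(z',t')|\leq|z-z'|+|t-t'|.
\end{align}
Let $V$ be the space of pairs $v=(y,t)$ with $y$ in the column space of $X$ and $t\in\REALS$. Its dimension is at most $d+1$. We define a loss and a norm on $V$ by
\[
F(v)=\sum\nolimits_{i=1}^n w_i\,G(y_i,t),\qquad\|v\|=\sum\nolimits_{i=1}^n w_i\,(|y_i|+|t|).
\]
Thus $F(X\beta,1)=f_w(X\beta)$ and $F(X\beta,0)=\onenorm{(D_wX\beta)^+}$. The role of $\mu$ is to bound the loss from below by the norm.
\begin{lemma}
\label{lem:lower}
If $X$ weighted by $w$ is $\mu$-complex, then $\|v\|\leq4\mu F(v)$ for all $v=(y,t)\in V$ with $t\geq0$.
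\end{lemma}
It therefore suffices to bound the share of each point in the norm.
\begin{definition}
Numbers $s_1,\ldots,s_n$ are \emph{scores} for $X,w$ if $w_i|x_i\beta|\leq s_i\onenorm{D_wX\beta}$ for all $i\in[n]$ and $\beta\in\REALS^d$.
\end{definition}
In other words, scores are upper bounds on the $\ell_1$-sensitivities. They are positive because no row is zero. Any scores lead to a coreset whose size is roughly proportional to their sum.
\begin{lemma}
\label{lem:sample}
Let $X$ weighted by $w$ be $\mu$-complex with scores $s_i$, and let $\eps,\delta\in(0,1/2)$. Put $\sigma_i=s_i+w_i/\wcal$, let $S\geq\sum_i\sigma_i$, and set
\[
\alpha=\frac{48\mu}{\eps^2}\left((d+1)\ln\frac{120\mu S}{\eps}+\ln\frac4\delta\right).
\]
Keep each row $i$ independently with probability $p_i=\min\{1,\alpha\sigma_i\}$ and give it weight $w_i/p_i$. With probability at least $1-\delta$, the result is a $3\mu$-complex $(1\pm\eps)$-coreset of size at most $2\alpha S$.
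\end{lemma}

\textbf{Base Algorithm}
It remains to find scores with a small sum. The choice $s_i=1$ is valid and has sum $n$. The next lemma replaces the sum by its geometric mean with $d$.
\begin{lemma}
\label{lem:refine}
Let $s_i$ be scores for $X,w$. Let $B$ have rows $b_i=w_ix_i/\sqrt{s_i}$, and let $U$, with rows $U_i$, be an orthonormal basis of the column space of $B$. Then $s_i'=\sqrt{s_i}\,\twonorm{U_i}$ are scores for $X,w$, and $\sum_is_i'\leq(d\sum_is_i)^{1/2}$.
\end{lemma}
Scores remain scores when they are increased, so overestimates of $\twonorm{U_i}$ will do. A standard sketch provides them in input sparsity time.
\begin{lemma}
\label{lem:sketch}
Let $B\in\REALS^{n\times d}$ have non-zero rows $b_i$, let $U$ be an orthonormal basis of its column space, and let $\delta\in(0,1/2)$. For some $L\in O(\log(n/\delta))$ we can compute $\xi_1,\ldots,\xi_L\in\REALS^d$ such that, with probability at least $1-\delta$, the function $\lambda(b)=13\operatorname{median}_{l\in[L]}|b\,\xi_l|$ satisfies
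\[
\twonorm{U_i}\leq\lambda(b_i)\leq40\twonorm{U_i}\qquad\text{for all }i\in[n].
\]
This takes one pass, $O((\nnz(B)+d^4)L)$ time and $O(d^3L)$ words of memory.
\end{lemma}
Since $\sqrt{s_i}\,\lambda(b_i)=\lambda(w_ix_i)$, the new score of a point can be recomputed from the point itself and need not be stored. For an integer $r\geq1$, the algorithm is as follows.
\begin{enumerate}
\item Let $\lambda_0\equiv1$. In pass $j=1,\ldots,r$, apply Lemma \ref{lem:sketch} to the rows $w_ix_i/\sqrt{\lambda_{j-1}(w_ix_i)}$ and call the resulting function $\lambda_j$. Compute $\wcal$ along the way.
\item In pass $r+1$, sample as in Lemma \ref{lem:sample} with $s_i=\lambda_r(w_ix_i)$ and $S=1601\,S_r$, where
\[
S_r=d\,(n/d)^{2^{-r}}.
\]
\end{enumerate}
\begin{theorem}
\label{thm:base}
Let $X$ weighted by $w$ be $\mu$-complex, and let $\eps,\delta\in(0,1/2)$. With probability at least $1-\delta$, the base algorithm returns a weighted subset of the rows that is a $3\mu$-complex $(1\pm\eps)$-coreset of size
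\[
O\!\left(\frac{\mu S_r}{\eps^2}\left(d\log\frac{\mu S_r}{\eps}+\log\frac1\delta\right)\right).
\]
It uses $r+1$ passes, $O(r(\nnz(X)+d^4)\log(nr/\delta))$ time, and $O(d^3\log(nr/\delta))$ words of memory in addition to its output.
\end{theorem}
When comparing sizes we may assume $\eps\geq1/n$, since otherwise every subset of the rows has size at most $n\leq\eps^{-2}$. For $r=1$ and $\delta=1/n^c$ we then get size $O(\mu\sqrt n\,d^{3/2}\eps^{-2}\log(\mu nd))$ in two passes. This is the two-pass result of \citet[Theorem 15]{MSSW18}, without its factor $\log(nw_{\max}/w_{\min})$.

\textbf{Recursive Algorithm}
For $r\geq\log\log n$ we have $S_r\leq2d$, so Theorem \ref{thm:base} already gives the size and running time we want. To use fewer passes, we choose a smaller $r$ and apply the base algorithm once more to its own output, which is now in memory.
\begin{theorem}
\label{thm:main}
Let $X\in\REALS^{n\times d}$, $n\geq4$, weighted by $w$ be $\mu$-complex. Let $\eps\in(0,1/2)$ and $\eta\in(0,1/2]$, and fix a constant $c>1$. With probability at least $1-1/n^c$ we can compute a weighted subset of the rows that is a $(1\pm\eps)$-coreset of size
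\[
O\!\left(\frac{\mu d}{\eps^2}\left(d\log\frac{\mu d}{\eps}+\log n\right)\right).
\]
The algorithm takes $O((\nnz(X)+d^4)\log n\log\log n)$ time and at most $\lceil\log(1/\eta)\rceil+1$ passes. It needs memory for $O(n^\eta\mu d^2\eps^{-2}\log(\mu nd/\eps))$ weighted points.
\end{theorem}
This contains Theorem 19 of \citet{MSSW18}. The size is $O(\mu d^2\eps^{-2}\log(\mu nd))$, which is within \eqref{eqn:old}. The time and the success probability are the same. The number of passes is at most $2\log(1/\eta)$ for all $\eta\leq1/4$ and for $\eta=1/2$. The memory is $\tilde O(n^\eta)$ points, where, as in their proof, the notation hides factors polynomial in $\mu,d,1/\eps$ and $\log n$.

\section{Conclusions}
After homogenization, the logistic loss of $\mu$-complex data is Lipschitz with respect to a norm on $d+1$ dimensions and is at least a $1/(4\mu)$ fraction of that norm. These two facts let the classical net argument for $\ell_1$ produce coresets for logistic regression, and show that the coresets are again $O(\mu)$-complex. Together with a direct analysis of the scores, this gives the theorem of \citet{MSSW18} with a better size. The union bound over a single net costs a factor of $d$. We do not know an equally elementary proof of the bound $\tilde O(\mu d/\eps^2)$ of \citet{MO24}.

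\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Taking $q\in\{0,1\}$ gives $G(z,t)\geq z^+$. Taking $q=1/2$ gives $2G(z,t)\geq z+t$ for $t\geq0$. As $|z|=z+2z^-$, we get
\[
\|v\|=\sum\nolimits_iw_i(y_i+t)+2\sum\nolimits_iw_iy_i^-\leq2F(v)+2\mu\sum\nolimits_iw_iy_i^+\leq4\mu F(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Let $R$ be the set of sampled indices, $F_i(v)=w_iG(y_i,t)\geq0$, and $\tilde F=\sum_{i\in R}F_i/p_i$. By \eqref{eqn:lip} and the definition of scores,
\begin{align}
\label{eqn:lipi}
|F_i(v)-F_i(v')|\leq w_i|y_i-y_i'|+w_i|t-t'|\leq\sigma_i\|v-v'\|\qquad\text{for all }v,v'\in V.
\end{align}
We have $\mathbb{E}|R|\leq\alpha S$ and $S\geq1$. So by \eqref{eqn:chernoff}, $|R|\leq2\alpha S$ except with probability $2e^{-\alpha S/3}\leq\delta/2$. By \eqref{eqn:lipi}, $F$ is $S$-Lipschitz, and if $|R|\leq2\alpha S$ then $\tilde F$ is Lipschitz with constant $\sum_{i\in R}\sigma_i/p_i\leq\sum_{i\in R}(\sigma_i+1/\alpha)\leq3S$.

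Let $K=\{v=(y,t)\in V\mid\|v\|=1,\ t\geq0\}$ and fix $v\in K$. Then $\mathbb{E}\tilde F(v)=F(v)\geq1/(4\mu)$ by Lemma \ref{lem:lower}. Rows with $p_i=1$ cause no error. Any other row contributes at most $F_i(v)/p_i\leq1/\alpha$, by \eqref{eqn:lipi} with $v'=0$. Applying \eqref{eqn:chernoff} to the latter rows with $\nu=F(v)$ gives
\[
\mathbb{P}\Big[\,|\tilde F(v)-F(v)|\geq\tfrac\eps2F(v)\Big]\leq2\exp\left(-\frac{\eps^2\alpha}{48\mu}\right)=\frac\delta2\left(\frac\rho3\right)^{d+1},\qquad\text{where }\rho=\frac{\eps}{40\mu S}.
\]
Let $N$ be a maximal subset of $K$ with pairwise distances greater than $\rho$. The balls of radius $\rho/2$ around its points are disjoint and lie in the ball of radius $3/2$ around the origin, so $|N|\leq(3/\rho)^{d+1}$ by comparing volumes. Hence, with probability at least $1-\delta$, we have both $|R|\leq2\alpha S$ and $|\tilde F-F|\leq\frac\eps2F$ on all of $N$.

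Assume this event. Every $v\in K$ is within distance $\rho$ of some $v'\in N$, and so
\[
|\tilde F(v)-F(v)|\leq3S\rho+\tfrac\eps2F(v')+S\rho\leq\tfrac\eps2F(v)+5S\rho=\tfrac\eps2F(v)+\tfrac{\eps}{8\mu}\leq\eps F(v).
\]
By homogeneity, $|\tilde F-F|\leq\eps F$ holds at $(X\beta,t)$ for all $\beta\in\REALS^d$ and $t\geq0$. At $t=1$ this is the coreset property. At $t=0$, applied to $\beta$ and $-\beta$, it says that the sample preserves both $\onenorm{(D_wX\beta)^+}$ and $\onenorm{(D_wX\beta)^-}$ up to factors $1\pm\eps$. As $\frac{1+\eps}{1-\eps}\leq3$, the sample is $3\mu$-complex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
Since the $s_i$ are scores, $\twonorm{B\beta}^2=\sum_iw_i|x_i\beta|\cdot\frac{w_i|x_i\beta|}{s_i}\leq\onenorm{D_wX\beta}^2$. As $b_i\beta=U_iU^\top B\beta$ and $\sum_i\twonorm{U_i}^2\leq d$, the Cauchy--Schwarz inequality gives both claims:
\[
w_i|x_i\beta|=\sqrt{s_i}\,|b_i\beta|\leq s_i'\twonorm{B\beta}\leq s_i'\onenorm{D_wX\beta},\qquad
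\sum\nolimits_i\sqrt{s_i}\,\twonorm{U_i}\leq\Big(d\sum\nolimits_is_i\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sketch}]
Let $m=80d^2$. Let $\Pi\in\REALS^{m\times n}$ have independent columns $\pi_i$, each uniform on $\{\pm e_1,\ldots,\pm e_m\}$. Compute $\Pi B$ in one pass, drawing $\pi_i$ when row $i$ arrives. Then set $\xi=(\Pi B)^\dagger\zeta$, where $\dagger$ denotes the pseudoinverse and $\zeta\sim N(0,I_m)$. This takes $O(\nnz(B)+d^4)$ time and $O(d^3)$ words. In the expansion
\[
E:=U^\top\Pi^\top\Pi U-I=\sum\nolimits_{i<j}\langle\pi_i,\pi_j\rangle\,(U_i^\top U_j+U_j^\top U_i),
\]
the coefficients $\langle\pi_i,\pi_j\rangle$ are uncorrelated, with mean $0$ and variance $1/m$. Therefore
\[
\mathbb{E}\|E\|_F^2\leq\frac4m\sum\nolimits_{i<j}\twonorm{U_i}^2\twonorm{U_j}^2\leq\frac{2d^2}m=\frac1{40},
\]
and by Markov's inequality $\|E\|_F\leq1/2$ with probability at least $0.9$. Fix such a $\Pi$. Then $M=B^\top B$ and $\tilde M=(\Pi B)^\top\Pi B$ satisfy $\frac12M\preceq\tilde M\preceq\frac32M$. They thus have the same kernel, and $\frac23M^\dagger\preceq\tilde M^\dagger\preceq2M^\dagger$. Since $b_iM^\dagger b_i^\top=\twonorm{U_i}^2$, the centered Gaussian $b_i\xi$ has variance $b_i\tilde M^\dagger b_i^\top$ between $\frac23\twonorm{U_i}^2$ and $2\twonorm{U_i}^2$.

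A standard Gaussian has absolute value in $[0.1,2]$ with probability more than $0.87$. So for each $i$ we have $\twonorm{U_i}\leq13|b_i\xi|\leq40\twonorm{U_i}$ with probability at least $0.9\cdot0.87>3/4$. Run an odd number $L\geq12\ln(2n/\delta)$ of independent copies in parallel. The median fails for row $i$ only if at least half of the copies do, which by \eqref{eqn:chernoff} with $\nu=L/4$ has probability at most $2e^{-L/12}\leq\delta/n$. A union bound over the rows finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Give each pass fresh randomness and failure probability $\delta/(r+1)$. The algorithm aborts if a score is zero or the sample grows beyond the size in Lemma \ref{lem:sample}; this happens only if some pass fails.

We claim that if passes $1,\ldots,j$ succeed, then the numbers $\lambda_j(w_ix_i)$ are scores with sum at most $1600\,S_j$. This is clear for $j=0$, where $S_0=n$. Suppose it holds for $s_i=\lambda_{j-1}(w_ix_i)$, and use the notation of Lemma \ref{lem:refine}. By Lemma \ref{lem:sketch}, $\lambda_j(w_ix_i)=\sqrt{s_i}\,\lambda_j(b_i)$ lies between $s_i'$ and $40s_i'$. By Lemma \ref{lem:refine}, these numbers are therefore scores with sum at most $40\sqrt{1600\,d\,S_{j-1}}=1600\,S_j$.

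Since $S_r\geq1$, Lemma \ref{lem:sample} applies with $S=1601\,S_r$ and gives the claims about the output. Evaluating $\lambda_j(w_ix_i)$ takes $O(\nnz(x_i)L)$ time with $L\in O(\log(nr/\delta))$, and each pass needs only the function $\lambda_j$ from the preceding pass. The time and memory bounds now follow from Lemma \ref{lem:sketch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell=\lceil\log\log n\rceil$, so that $n^{2^{-\ell}}\leq2$. We apply Theorem \ref{thm:base} twice, each time with error $\eps/3$ and $\delta=1/(2n^c)$.

The first run reads the input and uses $r=\min\{\lceil\log(1/\eta)\rceil,\ell\}$. It makes $r+1$ passes, and $S_r\leq2dn^\eta$. Its output therefore fits into the stated memory, as do the $O(d^3\log n)$ words of working space. This output is $3\mu$-complex and has at most $n$ rows and $\nnz(X)$ non-zero entries.

The second run takes this output as its input, entirely in memory, and uses $r=\ell$ and $3\mu$ in place of $\mu$. Now $S_\ell\leq2d$, which gives the stated size. The result is a $(1\pm\eps)$-coreset for $X,w$, because $(1+\eps/3)^2\leq1+\eps$ and $(1-\eps/3)^2\geq1-\eps$. Each run takes $O(\ell\,(\nnz(X)+d^4)\log n)$ time, and the total failure probability is at most $1/n^c$.
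\end{proof}

\end{document}
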